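\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{{\cal T}}
\newcommand{\ol}{\overline}
\newcommand{\eop}{\quad\rule{5pt}{10pt}}

\begin{document}
\title{A uniform proof of pole-freeness in the analytic Bethe ansatz
for the Lie superalgebras $B(r|s)$ and $D(r|s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuboi showed that the dressed vacuum forms of $B(r|s)=osp(2r+1|2s)$ and
$D(r|s)=osp(2r|2s)$ labeled by one-column Young (super) diagrams have no poles
under the Bethe ansatz equations. We prove this theorem by a single induction
on the height of the column. The induction is the same for all these algebras
and all simple roots, and its input concerns single boxes only. The vacuum
parts are included, and less genericity is required of the Bethe roots.
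A short proof of the duality for $B(0|s)$ is also given.
\end{abstract}

\section{Introduction}
The analytic Bethe ansatz \cite{R,KS1,KOS} describes eigenvalues of transfer
matrices by sums of ratios of $Q$-functions, called dressed vacuum forms
(DVFs). The terms of a DVF have poles, and these must cancel under the Bethe
ansatz equations (BAEs). For the Lie superalgebras $B(r|s)$ and $D(r|s)$,
Tsuboi \cite{T99} defined DVFs $\T^a(u)$ as sums over columns of height $a$
and showed that this cancellation takes place (\cite{T99}, Theorem 3.1).
The pole-freeness of his other DVFs is deduced from this theorem.

The proof in \cite{T99}, like that for $sl(r+1|s+1)$ in \cite{T97}, fixes a
simple root (a color) and sorts the tableaux by the boxes that involve it.
It has three separate parts, for $B(r|s)$ with $r\ge1$, for $B(0|s)$ and for
$D(r|s)$, and each part is subdivided by the color and the number of such
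boxes. The vacuum parts are taken to be trivial, and the $B(0|s)$ case passes
through a determinant formula. The shortest alternative that we know is the
method used by Kuniba, Okado, Suzuki and Yamada \cite{KOSY} for the ordinary
Lie algebras. There one multiplies out those factors of a non-commutative
generating series that involve a given color. Such series also exist for the
superalgebras \cite{T99,T02,T24}. In this method each kind of node of the
Dynkin diagram still needs its own expansion, and the end nodes of types $B$
and $D$ lead to infinite series.

Our aim is a proof in which no tableaux are sorted and no series is expanded.
We build the column from the top, one box at a time, and follow the sum $F_i$
of all the columns that may stand on the letter $i$. Two properties of these
sums reproduce themselves. First, the poles of $F_i$ are canceled by zeros of
the box $i$. Second, $F_i$ and $F_j$ agree wherever the boxes $i$ and $j$ have
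opposite residues. The step from one height to the next rests on one identity,
(\ref{pair}), and refers neither to the type of the algebra nor to the type of
the root. These enter only when we inspect single boxes and their neighbors.

The graph on which we work is the Bethe strap \cite{KS1,S} of $\T^1(u)$, which
is drawn for $B(2|1)$ in \cite{T99}. The first property above is akin to the
polynomiality of the intermediate $T$-functions in the B\"acklund approach to
type $A$ \cite{KLWZ,KSZ}, where polynomiality is the input and the BAEs are
the output. The second resembles the edge congruences of \cite{GKM}.
Our proofs use no result from these papers, and only definitions from
\cite{T99}.

Section 2 fixes the root systems. In section 3 we define the DVFs and state
the theorem and three lemmas. Section 4 treats the duality for $B(0|s)$, and
section 5 is a summary. The induction is carried out in Appendix A.1, and the
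facts about single boxes are checked in Appendix A.2.

\section{Lie superalgebras}
Let $s\ge1$, and let $r\ge0$ for $B(r|s)$ and $r\ge2$ for $D(r|s)$.
Put $n=r+s$. Take a basis $\varepsilon_1,\dots,\varepsilon_n$ with
\begin{equation}
(\varepsilon_b|\varepsilon_c)=\sigma_b\delta_{bc},\qquad
\sigma_b=\begin{cases}-1&\text{for }b\le s,\\ 1&\text{for }b>s.\end{cases}
\end{equation}
The distinguished simple roots \cite{Ka} are
$\alpha_b=\varepsilon_b-\varepsilon_{b+1}$ for $1\le b\le n-1$, together with
$\alpha_n=\varepsilon_n$ for $B(r|s)$ and
$\alpha_n=\varepsilon_{n-1}+\varepsilon_n$ for $D(r|s)$.
The only odd one is $\alpha_s$. We shall use the integers
\begin{equation}
t_b=\sigma_1+\cdots+\sigma_b,\qquad
\kappa=\begin{cases}
2t_n-1=2r-2s-1&\text{for }B(r|s),\\
2t_{n-1}=2r-2s-2&\text{for }D(r|s).
\end{cases}
\end{equation}

\section{Analytic Bethe ansatz}
Let $\phi,Q_1,\dots,Q_n$ be entire functions, none of them identically
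zero.\footnote{In \cite{T99}, $\phi(u)=\prod_j\Phi(u-w_j)$ and
$Q_b(u)=\prod_j\Phi(u-u_j^{(b)})$, for instance with $\Phi(u)=u$.
Our proof treats each class $u_0+\mathbb Z$ separately. Whatever $\Phi$ is,
it therefore excludes poles in every class on which the hypotheses below hold.}
Set
\begin{equation}\label{R}
R_b(x)=(-1)^{\delta_{bs}}
\left\{\frac{\phi(x+1)}{\phi(x-1)}\right\}^{\delta_{b1}}
\prod_{c:\,(\alpha_b|\alpha_c)\ne0}
\frac{Q_c(x+(\alpha_b|\alpha_c))}{Q_c(x-(\alpha_b|\alpha_c))},
\end{equation}
except that for $B(0|s)$ the factor with $b=c=s$ is replaced by
\begin{equation}\label{R0}
\frac{Q_s(x+1)Q_s(x-2)}{Q_s(x-1)Q_s(x+2)}.
\end{equation}
The BAEs (3.1)--(3.5) of \cite{T99} are
\begin{equation}\label{BAE}
R_b(x)=-1\quad\text{at every zero $x$ of $Q_b$}\qquad(1\le b\le n).
\end{equation}
We make the following assumptions, which are compared with those of \cite{T99}
after Theorem \ref{main}.
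\begin{itemize}
\item[(G1)] The zeros of each $Q_b$ are simple.
\item[(G2)] No factor in the numerator or the denominator of $R_b$ vanishes at
a zero of $Q_b$.
\item[(G3)] For $D(r|s)$, the functions $Q_{n-1}$ and $Q_n$ have no common zero.
\end{itemize}

The set of letters is $J=\{1,\dots,n,\ol n,\dots,\ol1\}$, with one more letter
$0$ for $B(r|s)$. Let $J_-=\{1,\dots,s,\ol s,\dots,\ol1\}$, and let $p(i)=1$ for
$i\in J_-$ and $p(i)=0$ otherwise. We extend $\sigma$ to $J$ by
$\sigma_{\ol b}=\sigma_b$ and $\sigma_0=-1$.

We join the letters by arrows, and give each arrow $e$ a function $q_e(u)$, its
{\em label}. For $1\le b\le n-1$ there are the arrows
\begin{equation}\label{arrows}
b\xrightarrow{\;Q_b(u+t_b)\;}b+1,\qquad
\ol{b+1}\xrightarrow{\;Q_b(u+\kappa-t_b)\;}\ol b .
\end{equation}
For $B(r|s)$ we add
\begin{equation}
n\xrightarrow{\;Q_n(u+t_n)\;}0\xrightarrow{\;Q_n(u+\kappa-t_n)\;}\ol n .
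\end{equation}
For $D(r|s)$ we add the two vertical sides of the {\em square}
\begin{equation}\label{square}
\begin{array}{ccc}
n-1&\xrightarrow{\;Q_{n-1}(x)\;}&n\\[4pt]
{\scriptstyle Q_n(x)}\big\downarrow\phantom{\scriptstyle Q_n(x)}&&
\phantom{\scriptstyle Q_n(x)}\big\downarrow{\scriptstyle Q_n(x)}\\[4pt]
\ol n&\xrightarrow{\;Q_{n-1}(x)\;}&\ol{n-1}
\end{array}
\qquad(x=u+t_{n-1}),
\end{equation}
whose horizontal sides already occur in (\ref{arrows}). Write $i\preceq j$ if
$j$ can be reached from $i$ along zero or more arrows. This order is total,
except that $n$ and $\ol n$ are incomparable for $D(r|s)$.

The box functions (3.13)--(3.16) of \cite{T99}, multiplied by their signs, can
now be written in one formula:
\begin{equation}\label{z}
z_i(u)=(-1)^{p(i)}\psi_i(u)
\prod_{e\text{ enters }i}\frac{q_e(u+2\sigma_i)}{q_e(u)}
\prod_{e\text{ leaves }i}\frac{q_e(u-2\sigma_i)}{q_e(u)}.
\end{equation}
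The vacuum parts are $\psi_1(u)=\phi(u-2)\phi(u+\kappa)$,
$\psi_{\ol1}(u)=\phi(u)\phi(u+\kappa+2)$, and $\psi_i(u)=\phi(u)\phi(u+\kappa)$
for all other $i$. For example, the graph for $B(2|1)$ is
\[
1\xrightarrow{Q_1(u-1)}2\xrightarrow{Q_2(u)}3\xrightarrow{Q_3(u+1)}0
\xrightarrow{Q_3(u)}\ol3\xrightarrow{Q_2(u+1)}\ol2\xrightarrow{Q_1(u+2)}\ol1,
\]
and it gives
\[
z_0(u)=\phi(u)\phi(u+1)\frac{Q_3(u-1)Q_3(u+2)}{Q_3(u+1)Q_3(u)}.
\]

In an admissible column of \cite{T99}, the letters allowed directly above $i$
form the set
\begin{equation}\label{P}
P_i=\begin{cases}
\{k\in J: k\preceq i\}&\text{if }\sigma_i=-1,\\
\{k\in J: k\not\succeq i\}&\text{if }\sigma_i=1.
\end{cases}
\end{equation}
In particular, $n$ and $\ol n$ may alternate in the $D(r|s)$ case.
The DVF of the column of height $a$ is
\begin{equation}\label{T}
\T^a(u)=\sum z_{i_1}(u+a-1)z_{i_2}(u+a-3)\cdots z_{i_a}(u-a+1),
\end{equation}
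where the sum runs over all $(i_1,\dots,i_a)\in J^a$ with $i_l\in P_{i_{l+1}}$
for $1\le l<a$, and $\T^0(u)=1$.

\begin{theorem}\label{main}
Assume the BAEs {\rm(\ref{BAE})} and {\rm(G1)--(G3)}. Then $\T^a(u)$ has no
poles, for any $a\in\mathbb Z_{\ge0}$.
\end{theorem}

\noindent{\em Remark}: This contains Theorem 3.1 of \cite{T99}, where the Bethe
roots are taken to be generic and the poles of $\T^a(u)$ of different colors
are assumed never to coincide.

Condition (G1) is implicit in the residue calculus of \cite{T99}, and the
statement is false without it. Indeed, for $B(0|1)$ with $\phi=1$ and
$Q_1(u)=u^2$ the BAE holds, but $\T^1(u)$ has residue $8$ at $u=1$.
Condition (G2) only says that the fractions in the BAEs of \cite{T99} are
defined. If their denominators do not vanish, then neither do the $Q$-factors
in their numerators, since $(\ |\ )$ is symmetric, and the equation itself
then covers $\phi$. Condition (G3) is a special case of the separation of
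colors: for $a\ge1$ the column $(1,\dots,1,n)$ has $Q_{n-1}$ and $Q_n$ in its
denominator with the same argument. No further separation is needed here.

\medskip
To state the lemmas, put $f^\pm(u)=f(u\pm2)$ and write (\ref{z}) as
\begin{equation}
z_i=\frac{g_ih_i}{d_i}.
\end{equation}
Here $d_i$ is the product of the labels of the arrows at $i$, and $g_i$ is the
product of the factors $q_e^+$ in the numerator. The remaining part $h_i$
consists of $(-1)^{p(i)}\psi_i$ and the factors $q_e^-$. We say that an arrow
{\em crosses} a set $S\subset J$ if exactly one of its ends lies in $S$.
The first two lemmas are read off from the definitions (Appendix A.2).

\begin{lemma}\label{le-bae}
Let $e$ be an arrow $i\to j$ and let $v$ be a zero of $q_e$. Then
{\rm(i)} $v$ is a simple zero of $d_i$ and of $d_j$;
{\rm(ii)} $z_j/z_i$ takes the value $-1$ at $v$;
{\rm(iii)} $g_j(v)=0$ implies $g_i(v)=0$.
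\end{lemma}

\begin{lemma}\label{le-adm}
{\rm(i)} If an arrow $e$ crosses $P_i$, then $q_e^+$ divides $g_i$.
{\rm(ii)} If $e$ is an arrow $i\to j$, then $P_i\subset P_j$, and $q_e^-$
divides $h_k$ for all $k\in P_j\setminus P_i$.
\end{lemma}

We call a family $(F_i)_{i\in J}$ of meromorphic functions {\em matched} if
\begin{itemize}
\item[(M1)] $g_iF_i$ is entire for every $i$;
\item[(M2)] for every arrow $e:i\to j$, the function $g_i(F_j-F_i)$ vanishes at
the zeros of $q_e$.
\end{itemize}
All cancellations of poles are contained in the third lemma.

\begin{lemma}\label{le-cut}
Let $(F_i)$ be matched, let $S\subset J$, and let $h\not\equiv0$ be an entire
function dividing $h_k$ for all $k\in S$. Then every pole of
$h^{-1}\sum_{k\in S}z_kF_k$ is simple and is a zero of the label of an arrow
that crosses $S$.
\end{lemma}

Lemma \ref{le-cut} and Theorem \ref{main} are proved in Appendix A.1.

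\section{Functional relations among DVFs}
The $T$-system for $B(0|s)$ in \cite{T99} depends on a second theorem, a duality
among the one-row DVFs. It is independent of Theorem \ref{main} and does not
involve the BAEs, but it too has a short proof. In this section the algebra is
$B(0|s)$ and $L=2s+1$. The normalized one-row DVF of \cite{T99} is
\begin{align}
\T_m(u)&=\frac1{{\cal F}_m(u)}\sum_{i_1\prec\cdots\prec i_m}\;
\prod_{l=1}^m z_{i_l}(u-m+2l-1),\\
{\cal F}_m(u)&=\frac{\prod_{l=1}^m\phi(u-m+2l-1)\phi(u-m+2l-1-L)}
{\phi(u-m+1)\phi(u+m-L-1)}.
\end{align}

\begin{theorem}[\cite{T99}, Theorem 4.1]
$\T_m(u)=\T_{L-m}(u)$ for $0\le m\le L$.
\end{theorem}
{\em Proof}: We use the bijection between terms found in \cite{T99}. In the
language of lattice paths (cf.\ \cite{NN,MY}) it is the reversal of a path.
Rename the letters $1,\dots,L$ in increasing order. Put $Q_0=\phi$,
$Q_{L-b}=Q_b$ for $0\le b\le s$, and $Y_k(u)=Q_k(u+1)/Q_k(u-1)$.
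Then (\ref{z}) reads
\[
z_k(u)=\theta_k\,\phi(u)\phi(u-L)\frac{Y_k(u-k+1)}{Y_{k-1}(u-k)},
\]
where $\theta_{s+1}=1$ and the other $\theta_k$ are $-1$. Encode a row
$I=\{i_1,\dots,i_m\}$ by the path with $x_0=u-m$ and $x_k=x_{k-1}+1$ for
$k\in I$, $x_k=x_{k-1}-1$ for $k\notin I$. It ends at $x_L=u-(L-m)$.
The term of $I$ in $\T_m(u)$ is
\begin{multline*}
\phi(x_0+1)\phi(x_L-1)\prod_{k\in I}\theta_k\frac{Y_k(x_k)}{Y_{k-1}(x_{k-1})}\\
=\phi(x_L+1)\phi(x_0-1)\prod_{k\notin I}\theta_k\frac{Y_{k-1}(x_{k-1})}{Y_k(x_k)}.
\end{multline*}
The equality holds because the first product, taken over all $k$, telescopes to
$Y_L(x_L)/Y_0(x_0)$. Since $Y_{L-k}=Y_k$ and $\theta_{L+1-k}=\theta_k$, the
right hand side is the term of the reversed path in $\T_{L-m}(u)$.\eop

\section{Summary and discussion}
We have derived the pole-freeness of all the DVFs $\T^a(u)$ of $B(r|s)$ and
$D(r|s)$ from two properties of single boxes. Lemma \ref{le-bae} expresses the
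BAEs on the Bethe strap of $\T^1(u)$, and Lemma \ref{le-adm} says that the
admissibility rule fits the zeros of the boxes. The induction in Appendix A.1
uses nothing else about the graph, the labels or the sets $P_i$, so it applies
to any system of boxes with these two properties. We have not considered
multiple Bethe roots or common zeros of $Q_{n-1}$ and $Q_n$ for $D(r|s)$;
these cases also lie outside the theorem of \cite{T99}.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.1.\arabic{equation}}
\section*{Appendix A.1 \ Proof of Lemma \ref{le-cut} and Theorem \ref{main}}
{\em Proof of Lemma \ref{le-cut}}: Fix a point $v$ and mark the arrows whose
labels vanish at $v$. By Lemma \ref{le-bae}(i), no two marked arrows have a
common end. By the same statement and (M1), each term
$z_kF_k/h=(h_k/h)(g_kF_k)/d_k$ has at most a simple pole at $v$, and has none
unless $k$ is an end of a marked arrow. Suppose that a marked arrow $i\to j$
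has both ends in $S$, and put $\rho=z_j/z_i$. Then
\begin{equation}\label{pair}
\frac{z_iF_i+z_jF_j}{h}=\frac{h_i}{h\,d_i}
\Bigl\{(1+\rho)\,g_iF_i+\rho\,g_i(F_j-F_i)\Bigr\}.
\end{equation}
The braces vanish at $v$ by Lemma \ref{le-bae}(ii), (M1) and (M2), so
(\ref{pair}) is regular at $v$. Hence a pole at $v$ requires a marked arrow
that crosses $S$.\eop

\medskip\noindent
{\em Proof of Theorem \ref{main}}: Define
\begin{equation}\label{rec}
F_i^{(0)}=1,\qquad
F_i^{(m+1)}(u)=\sum_{k\in P_i}z_k(u+2)F_k^{(m)}(u+2).
\end{equation}
Thus $F^{(m)}_i$ is the sum over the columns of height $m$ that may stand on
$i$, and (\ref{T}) becomes
\begin{equation}
\T^{a}(u+a-1)=\sum_{k\in J}z_k(u)F^{(a-1)}_k(u)\qquad(a\ge1).
\end{equation}
No arrow crosses $J$. By Lemma \ref{le-cut} it is therefore enough to show that
every family $F^{(m)}$ is matched. This is clear for $m=0$. Suppose that
$F=F^{(m)}$ is matched, and write $F'=F^{(m+1)}$.

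\smallskip\noindent
$\bullet$ (M1). Apply Lemma \ref{le-cut} with $S=P_i$ and $h=1$. Every pole of
$F'_i$ is simple and is a zero of $q_e^+$ for an arrow $e$ crossing $P_i$.
By Lemma \ref{le-adm}(i) it is a zero of $g_i$. So $g_iF_i'$ is entire.

\smallskip\noindent
$\bullet$ (M2). Let $e$ be an arrow $i\to j$ and let $q_e(v)=0$.
By Lemma \ref{le-adm}(ii) we may apply Lemma \ref{le-cut} with
$S=P_j\setminus P_i$ and $h=q_e^-$, and we have
\begin{equation}
F'_j-F'_i=q_e\,G^+,\qquad G=\frac1{q_e^-}\sum_{k\in S}z_kF_k .
\end{equation}
It suffices to see that $g_iG^+$ is regular at $v$. If $G^+$ has a pole at $v$,
then the pole is simple and $q_f^+(v)=0$ for an arrow $f$ crossing $S$.
Such an arrow crosses $P_i$ or $P_j$. Hence $g_i(v)=0$ or $g_j(v)=0$ by
Lemma \ref{le-adm}(i), and in both cases $g_i(v)=0$ by
Lemma \ref{le-bae}(iii). This zero cancels the pole.\eop

\setcounter{equation}{0}
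\renewcommand{\theequation}{A.2.\arabic{equation}}
\section*{Appendix A.2 \ Proof of Lemmas \ref{le-bae} and \ref{le-adm}}
{\em Proof of Lemma \ref{le-bae}}: Write $q_e(u)=Q_b(x)$, where $x$ is the
shifted variable in the label. It is enough to check two statements.
\begin{itemize}
\item[(a)] $z_j(u)/z_i(u)=R_b(x)$.
\item[(b)] The other labels at $i$ and $j$, and the factors of $g_j$ that are
not factors of $g_i$, all occur in $R_b(x)$. The only exception is that, for a
side of the square, the label of the adjacent sides does not occur.
\end{itemize}
Indeed, (a) and the BAEs give (ii), while (b) and (G1)--(G3) give (i) and (iii).

\smallskip\noindent
$\bullet$ Suppose that $e$ is not a side of the square. Then $e$ is the only
arrow leaving $i$ and the only arrow entering $j$. The labels entering $i$ have
the form $Q_c(x-\sigma_i)$, and those leaving $j$ have the form
$Q_{c'}(x+\sigma_j)$. So (\ref{z}) gives
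\begin{multline}\label{ratio}
\frac{z_j}{z_i}=(-1)^{\delta_{bs}}
\left\{\frac{\phi(x+1)}{\phi(x-1)}\right\}^{\delta_{b1}}
\frac{Q_b(x+2\sigma_j)}{Q_b(x-2\sigma_i)}\\
\times\prod_c\frac{Q_c(x-\sigma_i)}{Q_c(x+\sigma_i)}
\prod_{c'}\frac{Q_{c'}(x-\sigma_j)}{Q_{c'}(x+\sigma_j)}.
\end{multline}
The colors $c,c'$ different from $b$ are the neighbors of $b$ in the Dynkin
diagram, with $(\alpha_b|\alpha_c)=-\sigma_i$ and
$(\alpha_b|\alpha_{c'})=-\sigma_j$. The fraction
$Q_b(x+2\sigma_j)/Q_b(x-2\sigma_i)$ equals $1$ if $\sigma_i\ne\sigma_j$.
If $0$ is not an end of $e$, then $(\alpha_b|\alpha_b)=\sigma_i+\sigma_j$, so
this fraction is the factor of color $b$ in (\ref{R}). If $0$ is an end of $e$,
then $b=n$, and the other arrow at $0$ contributes $Q_n(x+1)/Q_n(x-1)$. The
factors of color $n$ then agree with (\ref{R}) for $r\ge1$ and with (\ref{R0})
for $r=0$. This proves (a).

The other labels at $i$ and $j$ are visible in (\ref{ratio}). If $\sigma_j=-1$,
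so is $g_j=\prod_{c'}Q_{c'}(x+1)$. If $\sigma_j=1$, then $g_j=Q_b(x+2)$, which
occurs in $R_b(x)$ when $\sigma_i=1$ and equals $g_i$ when $\sigma_i=-1$.
This proves (b).

\smallskip\noindent
$\bullet$ Suppose that $e$ is a side of the square. Put
$y_c^\pm=Q_c(x\pm2)/Q_c(x)$ and $\lambda=Q_{n-2}(x+1)/Q_{n-2}(x-1)$.
Up to their common vacuum part, the boxes at the corners of (\ref{square}) are
\begin{equation}\label{corners}
\begin{aligned}
z_{n-1}&=\lambda\,y^-_{n-1}y^-_n,&\qquad z_n&=y^+_{n-1}y^-_n,\\
z_{\ol n}&=y^-_{n-1}y^+_n,& z_{\ol{n-1}}&=\lambda^{-1}y^+_{n-1}y^+_n.
\end{aligned}
\end{equation}
Along a side of color $b$ their ratio is $\lambda^{-1}y_b^+/y_b^-=R_b(x)$.
The labels outside the square are $Q_{n-2}(x\pm1)$, and the only factor of
$g_j$ missing from $g_i$ is $Q_b(x+2)$. This proves (a) and (b).\eop

\medskip\noindent
{\em Proof of Lemma \ref{le-adm}}: (i) If $i$ is comparable with every letter,
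the arrows crossing $P_i$ are those entering $i$ when $\sigma_i=1$ and those
leaving $i$ when $\sigma_i=-1$. By (\ref{z}), these are the arrows that
contribute to $g_i$. There remain $n$ and $\ol n$ for $D(r|s)$. The set $P_n$ is
crossed only by the two horizontal sides of (\ref{square}), and
$g_n=Q_{n-1}(x+2)$. The set $P_{\ol n}$ is crossed only by the two vertical
sides, and $g_{\ol n}=Q_n(x+2)$.

(ii) The inclusion is clear from (\ref{P}). If $e$ is not a side of the square,
then $P_j\setminus P_i$ contains $i$ exactly when $\sigma_i=1$, contains $j$
exactly when $\sigma_j=-1$, and contains nothing else. By (\ref{z}), these are
the conditions for $e$ to contribute $q_e^-$ to $h_i$ and to $h_j$,
respectively. For the horizontal sides of the square we have
$P_n\setminus P_{n-1}=\{n-1,\ol n\}$ and
$P_{\ol{n-1}}\setminus P_{\ol n}=\{\ol n\}$, and by (\ref{corners}) the function
$Q_{n-1}(x-2)$ divides $h_{n-1}$ and $h_{\ol n}$. The vertical sides are
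obtained by exchanging $n$ with $\ol n$ and $Q_{n-1}$ with $Q_n$.\eop

\end{document}
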